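\documentclass[preprint,nofootinbib]{revtex4-1}
\usepackage{amsmath,amssymb,bm}
\newcommand{\eps}{\varepsilon}
\newcommand{\cF}{\mathcal F}

\begin{document}

\title{Five-quark content of the nucleon from its electromagnetic form factors: The optimal bound and its value in light-front holographic QCD}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine how much five-quark probability is required by a given set of spacelike proton and neutron form factors. Positivity and isospin symmetry bound the mean number of antiquarks from below by an explicit integral $\nu$ of the Dirac and Pauli transverse densities. We show that this bound is optimal whenever the densities obey one integral inequality: for each probability $P>\nu$ we construct a normalized nucleon state, made of $|qqq\rangle$ and $|qqqq\bar q\rangle$ components with five-quark probability $P$, which yields all four form factors exactly at every $Q^2$. The inequality holds for the light-front holographic form factors of Sufian {\it et al.}, which were obtained with five-quark admixtures of $27\%$ and $38\%$ in the proton and neutron Pauli form factors and none in the Dirac form factors. We find $\nu=0.29\%$. The same description of the data thus follows from a single state with a five-quark probability about a hundred times smaller, and this cannot be reduced further. We also bound the anomalous magnetic moments and the twist-6 weights of a holographic nucleon without antiquarks. The limit for the proton weight is $0.26$, close to the fitted value $0.27$.
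\end{abstract}

\maketitle

\section{Introduction}\label{intro}

Elastic electron scattering gives access to the Fock structure of the nucleon, because the Dirac and Pauli form factors (FFs) are overlaps of its light-front wave functions (LFWFs)~\cite{DYW}. Both FFs, for both nucleons, must come from one normalized state and its isospin partner. It is natural to ask what they reveal about the components of this state beyond the three valence quarks.

An answer was proposed by Sufian, de T\'eramond, Brodsky, Deur and Dosch~\cite{Sufian} within light-front holographic QCD (LFHQCD)~\cite{Review}. They described the spacelike data with three adjustable parameters and concluded that the Pauli FFs call for a five-quark admixture of roughly $30\%$ in the proton and $40\%$ in the neutron, while the Dirac FFs call for almost none. These numbers are weights of terms with definite twist, and they cannot all be probabilities in one state. Isospin gives the two nucleons the same five-quark probability $P$. The five-quark sector contributes exactly $P$ to $F_1^p(0)$, and if $P=0$ it contributes nothing to $F_2$.

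The model has since been extended to generalized parton distributions~\cite{Universality} and to polarized quarks~\cite{Liu}, and its form of the FFs remains in use~\cite{Deng}. Lower limits on the strange and light sea were obtained in Refs.~\cite{Strange,Liu} by requiring positive parton distributions. Those limits use the Dirac FF and depend on the holographic ansatz for the $x$ dependence. Most recently, the twist weights were summed with a Poisson distribution, but the Pauli FF and the neutron were left open~\cite{Poisson}. Three-quark models, on the other hand, have long given approximate fits to the FFs~\cite{CQM}. To our knowledge, the range of $P$ which a given set of FFs allows has not been determined.

In this article we determine that range. The lower bound combines two known ideas. One is the positivity of impact-parameter densities in a transversely polarized nucleon~\cite{Positivity}, which is used to constrain fits of valence distributions~\cite{Fits} and was studied for the chiral periphery in terms of left and right densities~\cite{GW}. The other is Nachtmann's observation that isospin strengthens parton positivity~\cite{Nachtmann}. Our main result is the converse, which shows that for an open class of FFs nothing else restricts $P$. It is a light-front counterpart of the construction of many-electron states with a prescribed density~\cite{Nrep}. Here the construction must also respect the center-of-momentum constraint, the total isospin and the spin-flip matrix element.

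The paper is organized in the following way. Section~\ref{dens} recalls the holographic FFs and the transverse densities. The bound is derived in Sec.~\ref{bound}, and the wave functions which approach it are built in Sec.~\ref{states}. These two sections are independent of holography. In Sec.~\ref{holo} we apply them to LFHQCD, and we conclude in Sec.~\ref{concl}. The numerical integrals are evaluated in the Appendix.

\section{Nucleon form factors and transverse densities}\label{dens}

The twist-$\tau$ FF of LFHQCD is
\begin{equation}
\cF_\tau(Q^2)=\prod_{n=0}^{\tau-2}\frac{M_n^2}{M_n^2+Q^2},\qquad M_n^2=(2n+1)\,m^2,
\end{equation}
where $m=\sqrt2\,\kappa=0.775$ GeV is the $\rho$ mass. The model of Ref.~\cite{Sufian} reads
\begin{equation}\label{model}
F_1^p=\cF_3,\qquad F_1^n=-\frac r3\,(\cF_3-\cF_4),\qquad
F_2^N=\chi_N\left[(1-\gamma_N)\cF_4+\gamma_N\cF_6\right],
\end{equation}
with $\chi_p=1.793$, $\chi_n=-1.913$ and the fitted values $r=2.08$, $\gamma_p=0.27$, $\gamma_n=0.38$.

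Until Sec.~\ref{holo} the FFs are arbitrary. We assume isospin symmetry and, as in Ref.~\cite{Sufian}, neglect strange quarks. As independent combinations we take the proton FFs $F_i^p$ and the $d$-quark FFs $F_i^d=F_i^p+2F_i^n$, so that $F_1^p(0)=F_1^d(0)=1$. For $a=p,d$ the transverse densities are~\cite{Impact,Densities}
\begin{equation}
\rho^a(b)=\int_0^\infty\frac{Q\,dQ}{2\pi}J_0(Qb)F_1^a,\qquad
\tilde\rho^a(b)=\int_0^\infty\frac{Q^2dQ}{4\pi M}J_1(Qb)F_2^a,
\end{equation}
with $M$ the nucleon mass. We assume that they are integrable over the plane, and write $\int$ for $\int d^2b$.

The density of the plus current at the point $\bm b$ is the matrix $\rho^a+\tilde\rho^a\,\bm\sigma\cdot\bm e$ in the helicity $\Lambda$ of the nucleon. Here $\bm e$ is the suitably oriented transverse unit vector perpendicular to $\bm b$. This form follows from rotation and reflection symmetry. The eigenvalues
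\begin{equation}
\rho^a_\eps(b)=\rho^a(b)+\eps\,\tilde\rho^a(b),\qquad \eps=\pm,
\end{equation}
are the left and right densities of Ref.~\cite{GW}. Knowing them for all $b$ is equivalent to knowing the four FFs for all $Q^2\geq0$.

In impact space a Fock component has a wave function $\psi^\Lambda(x_i,\bm b_i)$ with the measure
\begin{equation}\label{measure}
\prod_i dx_i\,d^2b_i\;\delta\Big(1-\sum_i x_i\Big)\,\delta^2\Big(\sum_i x_i\bm b_i\Big),\qquad x_i>0.
\end{equation}
The Drell-Yan-West formula states that the current density is the sum over the partons of their charges times $\delta^2(\bm b-\bm b_i)$, averaged with $\psi^{\Lambda'*}\psi^\Lambda$~\cite{Impact}. This is what we mean when we say that a state has given FFs.

\section{Antiquarks required by the form factors}\label{bound}

Consider a component with $n$ quarks and antiquarks and any number of gluons. Let $V_n$ be the space of the couplings of $n$ isodoublets to $I=\frac12$. We join the two nucleon helicities in one vector $|\psi\rangle=\sum_\Lambda|\Lambda\rangle\otimes\psi^\Lambda$ of $\mathbb C^2\otimes V_n$ and define
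\begin{equation}\label{omega}
\omega_n(\bm b_1,\dots,\bm b_n)=\frac12\sum|\psi\rangle\langle\psi| .
\end{equation}
The sum runs over the parton helicities and colors and includes the integrals in (\ref{measure}) over the $x_i$ and the gluon positions. The matrices $\omega_n$ are positive and their total integrated trace is one. The average of $\Gamma^T\otimes O$ with $\omega$ is one half of the helicity trace of $\Gamma$ times the matrix $\langle\Lambda'|O|\Lambda\rangle$. From now on $\bm\sigma$ denotes the transposed Pauli matrices acting on $\mathbb C^2$.

We attach two operators with eigenvalues $\pm1$ to the parton $i$. The first is $\eps_i=\bm\sigma\cdot\bm e_i$, with $\bm e_i$ the vector $\bm e$ at $\bm b_i$. The second, $\eta_i$, acts on $V_n$ and equals $+1$ or $-1$ according to whether the remaining partons have isospin $0$ or $1$. The two operators commute. They therefore define nonnegative number densities $q_{\eps\eta}(b)$ of quarks and $\bar q_{\eps\eta}(b)$ of antiquarks.

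By the projection theorem, the isospin matrix $\tau_3^i$ acts in the proton as
\begin{equation}\label{WE}
\tau_3^i\to\tfrac13(1+2\eta_i).
\end{equation}
Thus a quark with $\eta=+$ is a $u$, and a quark with $\eta=-$ is a $u$ or a $d$ with probabilities $\frac13$ and $\frac23$. The same holds for antiquarks with $u\to\bar d$ and $d\to\bar u$. Counting electric charge and net $d$ number, and recalling the factor $\frac12$ in (\ref{omega}), we obtain
\begin{equation}\label{master}
\begin{split}
\tfrac12\rho^p_\eps&=\tfrac23\,q_{\eps+}+\tfrac13\,\bar q_{\eps+}-\tfrac13\,\bar q_{\eps-},\\
\tfrac12\rho^d_\eps&=\tfrac23\,q_{\eps-}-\bar q_{\eps+}-\tfrac13\,\bar q_{\eps-}.
\end{split}
\end{equation}
These equations show that $\bar q_{\eps+}+\bar q_{\eps-}$ is at least as large as each of $-\frac32\rho^p_\eps$, $-\frac12\rho^d_\eps$ and $-\frac34(\rho^p_\eps+\rho^d_\eps)$. The mean number of antiquarks in any state with the given FFs therefore obeys
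\begin{equation}\label{nu}
\langle\bar N\rangle\;\geq\;\nu\equiv\frac12\sum_{\eps=\pm}\int d^2b\,
\max\Big\{0,\;-3\rho^p_\eps,\;-\rho^d_\eps,\;-\tfrac32\big(\rho^p_\eps+\rho^d_\eps\big)\Big\}.
\end{equation}
If the state has at most one pair, then $\langle\bar N\rangle$ is the five-quark probability $P$, and $P\geq\nu$.

At each point, Eqs.~(\ref{master}) have a nonnegative solution with exactly this many antiquarks. With $X=\rho^p_\eps$ and $Y=\rho^d_\eps$ it is
\begin{equation}\label{minimal}
(q_{\eps+},q_{\eps-};\bar q_{\eps+},\bar q_{\eps-})=
\begin{cases}
\frac14\,(3X,\,3Y;\,0,\,0), & X\geq0,\ Y\geq0,\\
\frac14\,(0,\,3Y-3X;\,0,\,-6X), & X<0,\ Y\geq X,\\
\frac14\,(3X+Y,\,0;\,-2Y,\,0), & Y<0,\ 3X+Y\geq0,\\
\frac38\,(0,\,0;\,X-Y,\,-3X-Y), & Y<X,\ 3X+Y<0.
\end{cases}
\end{equation}
The four regions cover the plane, and in each of them the antiquark density equals one of the four entries in (\ref{nu}), including the prefactor $\frac12$. In what follows $q$ and $\bar q$ denote this solution. Integrating (\ref{master}) and using $F_1^p(0)=F_1^d(0)=1$ gives the sum rules
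\begin{equation}\label{sumrules}
\sum_{\eps,\eta}\int q_{\eps\eta}=3+\nu,\qquad
\sum_{\eps,\eta}\eta\int q_{\eps\eta}=-2\bar N_+,\qquad
\bar N_+\equiv\sum_\eps\int\bar q_{\eps+}.
\end{equation}

\section{Wave functions with the least five-quark probability}\label{states}

Nonnegative one-body densities need not belong to any state. The $\eta_i$ of different partons do not commute, nor in general do the $\eps_i$, and the measure (\ref{measure}) forces the partons to surround the origin. These obstacles can be overcome if the densities (\ref{minimal}) have a large enough common part. Define
\begin{equation}
W=\int\Big(|q_{++}-q_{--}|+|q_{+-}-q_{-+}|\Big),\qquad B=\int\min_{\eps,\eta}q_{\eps\eta},
\end{equation}
which depend only on the FFs. We shall prove the following statement.

{\it Suppose that}
\begin{equation}\label{cond}
W+2\nu<2B .
\end{equation}
{\it Then for every $P$ with $\nu<P\leq1$ there is a normalized state, containing only $|qqq\rangle$ and $|qqqq\bar q\rangle$ components and with five-quark probability $P$, which has exactly the given four FFs. It is a color singlet with $I=\frac12$, is antisymmetric in the quarks, and respects rotations about the $z$ axis, light-front parity and time reversal. For $\Lambda=\frac12$ it contains only $L_z=0$ and $L_z=1$. If $\nu=0$ and the ratio $\min q_{\eps\eta}/\sum q_{\eps\eta}$ is bounded away from zero, then $P=0$ is also possible.}

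Together with (\ref{nu}), this identifies $\nu$ as the infimum of the allowed five-quark probabilities.

\subsection{From position distributions to wave functions}\label{lift}

We first show that it is enough to find $\omega_3$ and $\omega_5$. Let these be positive, integrable matrix functions of total trace one with three properties:
\begin{itemize}
\item[(i)] They vanish unless the origin is in the interior of the convex hull of the $\bm b_i$.
\item[(ii)] They are covariant under rotations, reflections and permutations of the quarks.
\item[(iii)] They are real in a basis where $\sigma_x$, $\sigma_y$ and the isospin couplings are real.
\end{itemize}

By (i), the integral $v(\bm b_1,\dots,\bm b_n)$ of the delta functions in (\ref{measure}) over the $x_i$ is positive and finite. We may thus take $\psi$ independent of the $x_i$. The group in (ii) acts freely on almost all configurations. A fundamental domain is obtained by ordering the quarks by their distance from the origin, with the first at azimuth $0$ and the second at an azimuth in $(0,\pi)$.

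In this domain let $y_1,y_2,\dots$ be the columns of the real matrix $\sqrt{\omega_n}$. There are $4$ columns for $n=3$ and $10$ for $n=5$. The numbers of assignments $\lambda$ of the parton helicities with sum $\frac12$ are $3$ and $10$, so we can pick a different assignment $\lambda_j$ for each pair of columns. We set
\begin{equation}\label{psi}
\psi_{\lambda_j}=\frac{y_{2j-1}+i\,y_{2j}}{\sqrt v},\qquad
\psi_{-\lambda_j}=\frac{y_{2j-1}-i\,y_{2j}}{\sqrt v},
\end{equation}
multiply by a fixed normalized color singlet, and let all other components vanish. Substitution in (\ref{omega}) returns $\sum_j y_jy_j^T=\omega_n$.

Time reversal, combined with parity and a rotation by $\pi$, keeps the positions fixed. It relates $\psi_{-\lambda}$ to $\psi_\lambda^*$ by a conventional phase, which we include in (\ref{psi}) without changing $\omega_n$. Outside the fundamental domain we define $\psi$ by the conditions $J_z=\Lambda$, reflection symmetry and antisymmetry. This is unambiguous because the action is free, and by (ii) it gives the right $\omega_n$ everywhere. Rotation and reflection symmetry make the two helicity states orthonormal. Finally, $L_z$ is $\Lambda$ minus the sum of the parton helicities, and hence is $0$ or $1$ for $\Lambda=\frac12$.

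\subsection{Three kinds of configurations}

We build $\omega$ as a mixture of three kinds of random configurations, each carrying a real density matrix on $\mathbb C^2\otimes V_n$. The mixture is then averaged over the group in (ii), which does not change the densities of the labels $(\eps,\eta)$. The distances $b_i$ are drawn independently, and we may choose their distributions at will, since (i) involves only the directions.

For three quarks, $\eta_1$ is minus the exchange operator of the isospins $2$ and $3$, and similarly for $\eta_2$ and $\eta_3$. On the two-dimensional space $V_3$ these are three real reflections with zero sum. Hence $\eta_i=\bm s\cdot\bm n_i$, where $\bm s=(s_x,s_y)$ are two real Pauli matrices and the unit vectors $\bm n_i$ make angles of $120^\circ$.

{\it Triangles.} Place three quarks so that $\bm e_i=\bm n_i$. Take the common eigenvector of the commuting matrices $\sigma_xs_x$ and $\sigma_ys_y$ in which both equal $\xi=\pm1$. Each of $\sigma_x$, $\sigma_y$, $s_x$, $s_y$, $\sigma_xs_y$ and $\sigma_ys_x$ anticommutes with one of the two, and so has zero mean. It follows that $\langle\eps_i\rangle=\langle\eta_i\rangle=0$ and $\langle\eps_i\eta_i\rangle=\xi$ for all three quarks at once. Keeping this vector fixed, we turn each position independently by a random angle of less than $30^\circ$. The angle has a smooth even distribution with mean cosine $c$, which can be any number close enough to $1$ from below. Condition (i) holds, and each quark has the labels $(\eps,\eta)$ with probability
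\begin{equation}\label{tri}
\tfrac14\,(1+\xi c\,\eps\eta).
\end{equation}

{\it Tagged quarks.} Place quark $1$ at azimuth $0$ and take the product state with $\eps_1=\eps$ and $\eta_1=\eta$. The other two quarks, which we call companions, are at azimuths $\phi_2$ and $-\phi_3$. These angles are independent and smoothly distributed in $(\pi/2,\pi)$, with mean cosine $-\theta$ for a chosen $\theta\in(0,1)$. Condition (i) again holds. Each companion has $\langle\eps_i\rangle=-\theta\eps$ and $\langle\eta_i\rangle=-\eta/2$. Summing over the two gives
\begin{equation}\label{tag}
\sum\langle\eps_i\rangle=-2\theta\eps,\qquad
\sum\langle\eta_i\rangle=-\eta,\qquad
\sum\langle\eps_i\eta_i\rangle=\theta\,\eps\eta .
\end{equation}

{\it Tagged antiquarks.} Place an antiquark at azimuth $0$ and take a real product state in which its labels are $(\eps,\eta)$. Its four companions are quarks. Three of them have the directions of a smeared triangle with a uniformly random orientation, which ensures (i), and the fourth has a uniformly random direction. Their directions are uncorrelated with the spin, so $\langle\eps_i\rangle=\langle\eps_i\eta_i\rangle=0$. The sum of (\ref{WE}) over all five partons equals $1$, so that the five $\eta_i$ add up to $-1$. For the companions, therefore,
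\begin{equation}\label{anti}
\sum\langle\eta_i\rangle=-1-\eta .
\end{equation}

In all three cases the positions have an integrable distribution after the average over rotations.

\subsection{Matching the densities}

Let $\Delta=P-\nu$ be small and positive, and introduce the normalized profiles
\begin{equation}
f=\frac1B\min_{\eps,\eta}q_{\eps\eta},\qquad g=\frac1{3+\nu}\sum_{\eps,\eta}q_{\eps\eta}.
\end{equation}
We add $\Delta g/4$ to each of the four $q_{\eps\eta}$ and $\Delta g/2$ to each of the two $\bar q_{\eps-}$. This leaves (\ref{master}) and $\bar N_+$ unchanged and raises the number of antiquarks to $P$. Our task is to reproduce these enlarged densities. The antiquarks are supplied by tagged-antiquark configurations, of total probability $P$.

The function $\ell_{\eps\eta}=\min(q_{\eps\eta},q_{-\eps,-\eta})$ depends only on the product $\eps\eta$, and $\ell_{\eps\eta}\geq Bf$. With a small $\alpha>0$, we use tagged quarks with the densities
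\begin{equation}
t_{\eps\eta}=q_{\eps\eta}-\ell_{\eps\eta}+\alpha f .
\end{equation}
Their probabilities $w_{\eps\eta}=\int t_{\eps\eta}$ add up to $w=W+4\alpha$. We put $w_\eps=w_{\eps+}+w_{\eps-}>0$ and choose $\theta=\theta_\eps\equiv\alpha\,w_{-\eps}$ for a tag with label $\eps$.

All companions are given the radial profile $f$, so only their totals matter. Their mean number is $C=2w+4P$. By (\ref{tag}) their total $\eps$ is $-2(\theta_+w_+-\theta_-w_-)=0$. By (\ref{tag}), (\ref{anti}) and (\ref{sumrules}) their total $\eta$ is
\begin{equation}
-\sum_{\eps,\eta}\eta\,w_{\eps\eta}-2\bar N_+=-\sum_{\eps,\eta}\eta\int q_{\eps\eta}-2\bar N_+=0 .
\end{equation}
Their total $\eps\eta$ is $G=\sum\theta_\eps\,\eps\eta\,w_{\eps\eta}$, with $|G|\leq\alpha w^2$. The companions thus contribute the density $(C+\eps\eta\,G)f/4$. The quark density which remains to be supplied is
\begin{align}
h_{\eps\eta}&=\ell_{\eps\eta}+\tfrac14\Delta g-\left[\alpha+\tfrac14(C+\eps\eta\,G)\right]f\nonumber\\
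&\geq\tfrac14\Delta g+\left[B-\tfrac12W-P-3\alpha-\tfrac14\alpha w^2\right]f .\label{rest}
\end{align}
By (\ref{cond}), the last bracket is positive if $\Delta$ and $\alpha$ are small enough.

The remainder depends only on $\eps\eta$, so it can be written as $h_{\eps\eta}=(H+\eps\eta\,A)/4$. We have $H\leq(3+P)g$, and (\ref{rest}) then gives $|A|\leq cH$ for every $c\geq1-\Delta/(3+P)$. We fix such a $c<1$ close to $1$. The functions
\begin{equation}
H_\xi=\tfrac12\,(H+\xi A/c),\qquad \xi=\pm1,
\end{equation}
are nonnegative. We use triangles of sign $\xi$ with probability $\frac13\int H_\xi$, and draw their three distances from the profile $H_\xi/\!\int H_\xi$. By (\ref{tri}) they contribute $\sum_\xi H_\xi(1+\xi c\,\eps\eta)/4=h_{\eps\eta}$, as required.

Since $\int H=3+P-w-C=3(1-w-P)$, the probabilities of the three kinds of configurations add up to one. Section~\ref{lift} now gives a state which satisfies (\ref{master}) and hence has the prescribed FFs.

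To reach a larger $P$, we append an isoscalar pair to any fraction of the three-quark configurations. Its quark and antiquark are drawn independently from the same isotropic distribution, so their contributions to the currents cancel, and (i) is preserved. In the case $\nu=0$ with $\min q_{\eps\eta}/\sum q_{\eps\eta}$ bounded away from zero, we may set $\Delta=0$. The term proportional to $f$ in (\ref{rest}) is then at least a fixed fraction of $H$, which again gives $|A|\leq cH$ with $c<1$. This completes the proof.

\section{Application to the light-front holographic model}\label{holo}

\subsection{The least five-quark probability}

We expand the FFs (\ref{model}) in their poles, $F_i^a=\sum_nR^a_{in}\,m^2/(M_n^2+Q^2)$. The residues of $\cF_3$, $\cF_4$ and $\cF_6$ are $\frac32(1,-1)$, $\frac{15}8(1,-2,1)$ and $\frac{315}{128}(1,-4,6,-4,1)$. With $\beta=mb$ and $\mu_n=\sqrt{2n+1}$, the densities in units of $m^2/2\pi$ are
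\begin{equation}\label{bessel}
\rho^a=\sum_nR^a_{1n}K_0(\mu_n\beta),\qquad
\tilde\rho^a=k\sum_nR^a_{2n}\,\mu_nK_1(\mu_n\beta),\qquad k=\frac m{2M}=0.413 .
\end{equation}
They are listed in Table~\ref{tab}. The densities $\rho^p_+$ and $\rho^d_\pm$ are positive, while $\rho^p_-$ turns negative at $\beta_0\simeq4.2$, or $b\simeq1.1$ fm. The $u$ densities $(3\rho^p_\pm+\rho^d_\pm)/2$ are also positive, so positivity for each flavor separately would require no antiquarks. The bound comes entirely from isospin.

\begin{table}[htp]
\caption{\label{tab}Transverse densities of the model (\ref{model}) from Eq.~(\ref{bessel}), in units of $10^{-3}\,m^2/2\pi$.}
\begin{tabular}{|c|c|c|c|c|c|c|}
\hline
$\beta$ & $\rho^p$ & $\tilde\rho^p$ & $\rho^d$ & $-\tilde\rho^d$ & $\tilde\rho^p/\rho^p$ & $-\tilde\rho^d/\rho^d$\\
\hline
0 & 824.0 & 0 & 445.5 & 0 & 0 & 0\\
0.5 & 618.9 & 147.0 & 429.7 & 144.8 & 0.238 & 0.337\\
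1 & 393.1 & 171.5 & 338.4 & 176.6 & 0.436 & 0.522\\
1.5 & 237.4 & 141.8 & 235.5 & 151.7 & 0.597 & 0.644\\
2 & 140.2 & 101.6 & 152.9 & 112.0 & 0.725 & 0.732\\
2.5 & 81.93 & 67.39 & 95.29 & 75.98 & 0.823 & 0.797\\
3 & 47.64 & 42.68 & 57.92 & 48.95 & 0.896 & 0.845\\
4 & 16.05 & 15.85 & 20.56 & 18.59 & 0.988 & 0.904\\
5 & 5.427 & 5.602 & 7.133 & 6.647 & 1.032 & 0.932\\
6 & 1.848 & 1.942 & 2.460 & 2.319 & 1.051 & 0.943\\
8 & 0.2192 & 0.2317 & 0.2944 & 0.2779 & 1.057 & 0.944\\
$\infty$ & 0 & 0 & 0 & 0 & 1.004 & 0.896\\
\hline
\end{tabular}
\end{table}

As shown in the Appendix,
\begin{equation}\label{result}
\nu=\frac32\int_{\beta_0}^\infty\beta\,d\beta\,\big(\tilde\rho^p-\rho^p\big)\simeq0.0029 ,
\end{equation}
and condition (\ref{cond}) holds with room to spare, since $W+2\nu\lesssim0.27$ and $2B\gtrsim0.43$. Every five-quark probability above $0.29\%$ is therefore compatible with the FFs (\ref{model}), and no probability below $\nu$ is.

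In particular, a single state with $P=0.3\%$ reproduces all the results of Ref.~\cite{Sufian} for the FFs, their ratios, the radii, the flavor decomposition and the large-$Q^2$ limits. Like the holographic nucleon, it has no gluons and only $L_z=0$ and $1$. It also keeps the fitted value $r=2.08$, which had to be lowered to $3/2$ in Ref.~\cite{Universality} to make the parton distributions of that ansatz positive.

Reference~\cite{Sufian} estimates its uncertainty by lowering $\kappa$ as far as $0.499$ GeV. With the other parameters fixed, this only rescales $k$ in (\ref{bessel}). Then $\nu$ decreases and (\ref{cond}) remains valid. At $\kappa=0.499$ GeV both ratios in Table~\ref{tab} stay below $0.97$, and $\rho^p/\rho^d$ stays between two positive constants. In that case the four FFs, including their twist-6 terms, are exactly those of a pure three-quark state.

\subsection{Bounds on the Pauli form factors}

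Although $\gamma_p$ and $\gamma_n$ do not measure the five-quark probability, they are restricted by (\ref{nu}). At large $\beta$ the lowest pole dominates (\ref{bessel}), and $K_1/K_0=1+1/(2\beta)+\cdots$. A state without antiquarks, with or without gluons, must therefore satisfy $m|R^a_{20}|<2MR^a_{10}$ for $a=p,d$. For the form (\ref{model}) we have $R^p_{10}=\frac32$ and $R^d_{10}=\frac32+\frac r4$, and these conditions give
\begin{align}
\chi_p\left(1+\tfrac5{16}\gamma_p\right)&<\frac{8M}{5m},\label{bp}\\
-2\chi_n\left(1+\tfrac5{16}\gamma_n\right)-\chi_p\left(1+\tfrac5{16}\gamma_p\right)&<\frac{4M}{15m}\,(6+r).\label{bd}
\end{align}

In the valence SU(6) model, with $\gamma_p=\gamma_n=0$ and $r=1$, Eq.~(\ref{bp}) and the sum of the two inequalities bound the anomalous magnetic moments, which are inputs in Ref.~\cite{Sufian}:
\begin{equation}
\chi_p<\frac{8M}{5m}=1.94,\qquad -\chi_n<\frac{26M}{15m}=2.10 .
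\end{equation}
The measured moments reach $93\%$ and $91\%$ of these limits. If we instead insert the measured $\chi_p$ in (\ref{bp}), we find
\begin{equation}
\gamma_p<\frac{16}5\left(\frac{8M}{5m\chi_p}-1\right)=0.257 .
\end{equation}
The fitted value $0.27$ lies just beyond this limit, in line with the small nonzero result (\ref{result}). For the fitted $r$ and $\gamma_p$, Eq.~(\ref{bd}) gives $\gamma_n<0.61$, which the fit respects.

Setting $\gamma_p$ equal to its limiting value leaves no fitted parameter in the proton FFs. It changes $F_2^p$ by at most the factor $(1-0.257)/(1-0.27)=1.018$ at any $Q^2$. We have not derived this saturation, and offer it only as an observation. The limit is sensitive to the pole position: a $1\%$ change in $m$ shifts it by $0.035$.

\section{Conclusions}\label{concl}

We have found the range of five-quark probabilities which the spacelike electromagnetic FFs of the nucleon allow. The bound (\ref{nu}) holds for any Fock content. Under the condition (\ref{cond}) it is optimal, and explicit states with at most one pair approach it. For the holographic FFs of Ref.~\cite{Sufian}, the three different admixtures of $0$, $27\%$ and $38\%$ are replaced by one state, common to the Dirac and Pauli FFs of both nucleons, whose five-quark probability need only exceed $0.29\%$.

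Our states have the correct quantum numbers and FFs, but we do not claim that they are eigenstates of the holographic Hamiltonian, or that each Fock sector separately yields a single twist. Their agreement with the FF data is exactly that of Ref.~\cite{Sufian}. Other observables can demand a larger sea. The flavor asymmetry of the antiquarks is an example, and it leads to a five-quark probability of about $22\%$ in a recent model~\cite{He}. Our result shows that the FFs (\ref{model}) by themselves give no evidence for an admixture of that size.

The number (\ref{result}) refers to FFs with zero-width poles. In the physical nucleon the isovector densities fall as $e^{-2m_\pi b}$ and the isoscalar ones as $e^{-3m_\pi b}$, up to powers of $b$~\cite{Periphery}. Hence $\rho^d_\eps\simeq-\rho^p_\eps$ at large distances, and $\nu$ is strictly positive. Equations (\ref{nu}) and (\ref{cond}) can be applied directly to dispersive determinations of the densities, which we have not done here.

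\appendix
\section{EVALUATION OF THE INTEGRALS}

The numbers in Sec.~\ref{holo} are hand evaluations of (\ref{bessel}), using the standard values and expansions of the Bessel functions~\cite{AS}. No new fit is involved. In our units $\int$ becomes $\int\beta\,d\beta$. The residues are
\begin{align}
R_1^p&=(1.5,\,-1.5), & R_2^p&=(3.6455,\,-9.6738,\,9.6024,\,-4.7655,\,1.1914),\nonumber\\
R_1^d&=(2.02,\,-4.62,\,2.6), & R_2^d&=-(4.3801,\,-13.5333,\,16.3128,\,-9.5462,\,2.3865).
\end{align}
For $\beta\leq8$ the signs of the densities are read from Table~\ref{tab}. For $\beta\geq8$ the terms with $n\geq1$ are about $1\%$ or less and die out exponentially. The two ratios then follow $1.004\,K_1/K_0$ and $0.896\,K_1/K_0$, with $K_1/K_0$ decreasing from $1.061$ to $1$.

At $\beta=4.2$ we find $\rho^p=0.012916$ and $\tilde\rho^p=0.012910$. The integral (\ref{result}) is stationary in its lower limit, so we may use $\beta_0=4.2$. With ${\rm Ki}(z)=\int_z^\infty K_0(z')\,dz'$,
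\begin{align}
\int_{\beta_0}^\infty\beta\rho^p\,d\beta&=\beta_0\sum_n\frac{R^p_{1n}}{\mu_n}K_1(\mu_n\beta_0)=0.06138,\\
\int_{\beta_0}^\infty\beta\tilde\rho^p\,d\beta&=k\sum_nR^p_{2n}\left[\beta_0K_0(\mu_n\beta_0)+\frac{{\rm Ki}(\mu_n\beta_0)}{\mu_n}\right]=0.06328 .
\end{align}
The five brackets are $(45.642,\,1.5033,\,0.1559,\,0.0253,\,0.0053)\times10^{-3}$. The difference of the two integrals gives $\nu=0.00285$.

We turn to condition (\ref{cond}). By (\ref{minimal}), $q_{\eps+}$ and $q_{\eps-}$ equal $\frac34\rho^p_\eps$ and $\frac34\rho^d_\eps$, apart from a nonnegative correction of total integral $\nu$ in the region $\beta>\beta_0$. Let $D_1=\rho^p_+-\rho^d_-$ and $D_2=\rho^p_--\rho^d_+$. Since $\tilde\rho^p\geq0\geq\tilde\rho^d$,
\begin{equation}
W\leq\frac34\int\big(|D_1|+|D_2|\big)+\nu,\qquad B\geq\frac34\int\min\big(\rho^p_-,\rho^d_+\big).
\end{equation}
The identity $\int\tilde\rho^a=\frac{\pi k}2\sum_nR^a_{2n}/\mu_n$ gives $\int\tilde\rho^p=0.617$ and $\int\tilde\rho^d=-0.681$. Thus $\int D_2=-\int D_1=0.064$ and $\int\rho^d_+=0.319$.

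The function $D_1$ is positive for $\beta\lesssim1.4$, and $D_2$ is negative for $\beta\gtrsim1.9$. Quadrature of the tabulated values yields
\begin{equation}
I_1=\int\max(D_1,0)\simeq0.08,\qquad I_2=\int\max(-D_2,0)\simeq0.03 .
\end{equation}
It follows that
\begin{equation}
W+2\nu\leq\tfrac32\,(I_1+I_2+0.064)+3\nu\simeq0.27,\qquad
2B\geq\tfrac32\,(0.319-I_2)\simeq0.43 .
\end{equation}
Condition (\ref{cond}) would still hold if $I_1$ and $I_2$ were both $70\%$ larger, far more than the error of the quadrature. Lowering $\kappa$ to $0.499$ GeV reduces $k$ by $9\%$. This raises the lower bound on $B$, and it increases the upper bound on $W$ by less than $0.02$, because $\int|\tilde\rho^p+\tilde\rho^d|<0.1$.

\end{document}
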